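\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[british]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Om}{\Omega}
\newcommand{\Lm}{\Lambda}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{R}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
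\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Harmonic flow of quaternion-K\"ahler structures\\ beyond singularities and small energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}
\begin{abstract}
We continue the harmonic flow of $\Sp(n)\Sp(1)$-structures, $n\geq 2$, past its singularities, and so remove hypotheses from the small-energy convergence theorem of Fowdar and S\'a Earp. On a closed manifold no bound on the initial torsion is needed: if the initial energy $E$ is small, the flow is smooth after a time of order $E^{1/(2n-1)}$ and converges to a torsion-free structure.

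On Wolf spaces of non-compact type, such as the quaternionic hyperbolic plane, smallness is not needed either. Every structure of finite energy, and more generally every structure whose local energy is small near infinity, becomes smooth and converges exponentially to a torsion-free one. On quotients of these spaces the admissible energy grows exponentially with the injectivity radius. In dimension $8$ we show that neither the condition at infinity nor an energy bound on closed quotients can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of the harmonic flow \cite{LS19} of $\Sp(n)\Sp(1)$-structures on manifolds of dimension $m=4n\geq 8$. As in the work of Fowdar and S\'a Earp \cite{FS23}, these are called quaternion-K\"ahler (QK) structures whether or not their intrinsic torsion $T$ vanishes. The flow fixes the metric and decreases the Dirichlet energy $E$, which is a multiple of $\|T\|^2_{L^2}$. For its counterparts with structure groups $\mathrm{G}_2$, $\mathrm{Spin}(7)$ and $\mathrm{U}(n)$, see \cite{DGK19,Gri19,DLS21,HL21}.

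The long-time existence theorem of \cite[\S5.2]{FS23} says that, on a closed $8$-manifold, if $|\nabla\Om_0|<K$ and $E(\Om_0)<\ve(K,g)$, then the flow exists for all time and converges to a torsion-free structure. It belongs to a general theory of Fadel, Loubeau, Moreno and S\'a Earp \cite{FLMS22}, modelled on Chen--Ding \cite{CD90} and recently extended to further structure groups by Fadel and Loubeau \cite{FL26}. These results need a closed manifold, small energy, and a pointwise bound on the torsion. Without the last hypothesis the flow may become singular, and the existing theory stops at that time. We continue the flow weakly and ask which hypotheses are then still needed for convergence. The torsion bound is never needed. On the symmetric QK manifolds of negative scalar curvature, finite energy is enough. The paper is arranged as follows.

Section \ref{sec:prelim} fixes notation and proves a curvature estimate on the Wolf spaces of non-compact type. In Section \ref{sec:weak} we construct global \emph{weak flows} on any manifold of bounded geometry, by adapting the penalisation method of Chen and Struwe \cite{CS89} from maps to $4$-forms. They agree with the classical flow while it exists, and the bound $\mathcal H^{m-2}(\Sigma_t)\leq CE(\Om_0)$ on the singular set, proved in \cite{FS23} for $m=8$ at the first singular time, holds at all times (Theorem \ref{thm:weak}). We do not claim that weak flows are unique; our results apply to all of them.

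Section \ref{sec:long} contains the convergence theorems. On a closed manifold, small energy alone makes the flow smooth for $t>CE(\Om_0)^{2/(m-2)}$ and forces convergence to a torsion-free structure (Theorem \ref{thm:small}). This contains the theorem of \cite{FS23}. Our main result is Theorem \ref{thm:main}. On a Wolf space $\tM$ of non-compact type, the flow is eventually smooth and converges exponentially, uniformly with all derivatives, to a torsion-free structure as soon as
\[
 \limsup_{x\to\infty}E(\Om_0;B_1(x))<\ve(\tM).
\]
Thus $\Om_0$ is arbitrary on compact sets, and all data with $T\in L^p$, $2\leq p<\infty$, are allowed. On a quotient $M$ of $\tM$ with $\inj(M)\geq1$, the same conclusion holds if $E(\Om_0)\leq\ve e^{\delta\inj(M)}$. To our knowledge, these are the first convergence results for this flow that allow large energy without a symmetry ansatz.

The mechanism is the inequality $\|T\|_{L^2}\leq C\|\Div T\|_{L^2}$, valid for \emph{every} smooth QK structure of finite energy on $\tM$. We obtain it by testing the stress-energy tensor against the gradient of a Busemann function. For harmonic maps, this kind of argument underlies the vanishing theorems of Sealey \cite{Sea82} and Xin \cite{Xin96}; compare also the monotonicity formulae of Fr\k{a}czyk and Lowe \cite{FrL24} for minimal submanifolds. For geometric structures there is an additional curvature term, which has no sign and scales like the main term. We absorb it by McKean's inequality \cite{McK70} and the estimate of Section \ref{sec:prelim}.

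Finally, Section \ref{sec:examples} gives examples in dimension $8$. They show that the condition at infinity cannot be weakened to bounded torsion, that some energy bound is necessary on every closed torsion-free QK manifold of non-zero scalar curvature, and that the regularisation time $E^{1/3}$ has the optimal order. We do not determine the best exponent $\delta$, nor whether the energy threshold of closed quotients is proportional to their volume.

\section{Preliminaries on \texorpdfstring{$\Sp(n)\Sp(1)$}{Sp(n)Sp(1)}-structures}\label{sec:prelim}

Throughout, $(M^m,g)$ is connected, oriented, complete and of \emph{bounded geometry}: its injectivity radius is positive, and the curvature and each of its covariant derivatives are bounded. We say that $g$ is \emph{controlled at scale} $r_0$ if
\[
 \inj(M)\geq r_0,\qquad r_0^2|\Rm|\leq 1,\qquad r_0^3|\nabla\Rm|\leq1 .
\]
A homothety makes $r_0=1$, and then $\vol B_R(x)\leq Ce^{(m-1)R}$. We fix $a:=2m$, so that $e^{-a\,d(x,\cdot)}$ is integrable, uniformly in $x$. We write $\Delta=-\nabla^*\nabla$ and $\Rc(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. Repeated indices refer to an orthonormal frame $\{e_i\}$ and are summed.

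\subsection{Intrinsic torsion and the harmonic flow}

Let $\cO\cong\SO(m)/\Sp(n)\Sp(1)$ be the $\SO(m)$-orbit of the standard form $\frac12(\omega_1^2+\omega_2^2+\omega_3^2)\in\Lm^4\R^m$. It defines a subbundle $N\subset\Lm^4T^*M$, invariant under parallel transport, whose sections are the QK structures compatible with $g$. Such a section $\Om$ splits $\mathfrak{so}(TM)=\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)\oplus\fm$, where $\fm\cong\Lm^2_0E\otimes S^2H$ is irreducible \cite{Sal89}. If $\diamond$ denotes the action of $\mathfrak{so}(TM)$ on forms, the intrinsic torsion is the $\fm$-valued $1$-form $T$ with $\nabla_X\Om=T(X)\diamond\Om$. By Schur's lemma, $A\mapsto A\diamond\Om$ is a homothety from $\fm$ onto the tangent space of the fibre of $N$ at $\Om$. So, up to a dimensional factor, the energy of \cite{FS23} is
\[
 E(\Om):=E(\Om;M),\qquad E(\Om;U):=\frac12\int_U|\nabla\Om|^2 .
\]
Let $\Pi_\Om$ be the orthogonal projection onto this tangent space, and let $\mathrm{II}$ be the second fundamental form of $\cO$. The harmonic flow is the negative gradient flow of $E$:
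\begin{equation}\label{eq:flow}
 \partial_t\Om=(\Div T)\diamond\Om=\Pi_\Om\Delta\Om=\Delta\Om+\cN(\Om),\qquad \cN(\Om):=-\mathrm{II}_\Om(\nabla_i\Om,\nabla_i\Om).
\end{equation}
Its stationary points are the \emph{harmonic} structures. On a closed manifold, smooth initial data yield a smooth solution at least for
\begin{equation}\label{eq:shorttime}
 0\leq t\leq c(g)\big(1+\sup|\nabla\Om_0|^2\big)^{-1},
\end{equation}
by the Bochner inequality, the maximum principle and the continuation criterion of \cite{LS19,FLMS22}.

We also use the following classical fact \cite[Ch.~14]{Bes87}. If $\Om$ is torsion-free and the scalar curvature is non-zero, then the local holonomy algebra contains $\mathfrak{sp}(1)$. In particular,
\begin{equation}\label{eq:noparallel}
 \text{the bundles $\mathfrak{sp}(1)$ and $\fm$ have no non-zero local parallel sections.}
\end{equation}

\subsection{Wolf spaces of non-compact type}

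These are the symmetric spaces $\tM=G/K$ of negative scalar curvature which carry a torsion-free QK structure \cite{Wol65}. The group $G$ is locally one of
\[
 \Sp(n,1),\quad \SU(n,2),\quad \SO(n,4)\ (n\geq3),\quad \mathrm{G}_{2(2)},\quad \mathrm{F}_{4(4)},\quad \mathrm{E}_{6(2)},\quad \mathrm{E}_{7(-5)},\quad \mathrm{E}_{8(-24)} .
\]
Dimension $8$ corresponds to $\Sp(2,1)$, $\SU(2,2)$ and $\mathrm{G}_{2(2)}$. What matters in the next lemma is that $26<\rho^3$.

\begin{lemma}\label{lem:busemann}
After a homothety, $\tM$ has a smooth function $b$ with the following properties. The field $X=\nabla b$ has unit length, the eigenvalues $\alpha_i$ of $\nabla^2b$ lie in $\{0,1,2\}$, and $\Delta b=2\rho$ for a constant $\rho\geq3$. If $\{e_i\}$ is an orthonormal eigenframe, then every $4$-form $w$ satisfies
\begin{equation}\label{eq:26}
 \sum_i\frac{|\Rc(X,e_i)w|^2}{4(\rho-\alpha_i)}\leq 26\,|w|^2 .
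\end{equation}
\end{lemma}

\begin{proof}
Let $\fg=\fk\oplus\fp$ be the Cartan decomposition at a point $o$, so that $\Rc(Y,Z)=-\ad[Y,Z]$ on $\fp$. Let $B$ be the multiple of the Killing form which restricts to $g$ on $\fp$, and give $\fk$ the inner product $-B$. Scale $g$ so that the highest restricted root has length $2$, and let $X\in\fp$ be the unit vector in its direction. Then $\ad X$ has eigenvalues $0,\pm1,\pm2$ on $\fg$. From the restricted root systems \cite[Ch.~X, Table VI]{Hel78}, the multiplicities of $1$ and $2$ are
\[
 (m_1,m_2)=(4n-4,3)\ \text{ for }\Sp(n,1),\qquad (m_1,m_2)=(2n,1)\ \text{ otherwise.}
\]
Let $b$ be the Busemann function with $\nabla b(o)=X$. Its Hessian at $o$ is the non-negative square root of $(\ad X)^2|_\fp$. A parabolic subgroup acts transitively on $\tM$ and preserves $\nabla b$, so it suffices to work at $o$. We have $\rho=\frac12m_1+m_2$ and $\mathrm{Ric}=-\kappa g$ with $\kappa=m_1+4m_2$. Thus $(\rho,\kappa)$ equals $(2n+1,4n+8)$ in the first case and $(n+1,2n+4)$ in the second.

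Let $\{A_\nu\}$ be an orthonormal basis of $\fk$. For $Y\in\fp$ we have $\sum_\nu|A_\nu Y|^2=\sum_j|[Y,e_j]|^2=\kappa|Y|^2$. The tensor $Q_{ijkl}=\sum_\nu(A_\nu)_{ij}(A_\nu)_{kl}$ is the curvature tensor up to sign, so it satisfies the first Bianchi identity. With the tensor norm on forms, this gives
\begin{equation}\label{eq:casimir}
 \sum_\nu|A_\nu w|^2=4\kappa|w|^2-12\,Q_{ikjl}w_{ijpq}w_{klpq}=4\kappa|w|^2-6\,Q_{ijkl}w_{ijpq}w_{klpq}\leq4\kappa|w|^2 ,
\end{equation}
a case of a known bound for the Casimir operator of $\fk$ on $\Lm^*\fp$, cf.\ \cite{Pan01}.

If $\alpha_i=0$, then $[X,e_i]=0$. For $\alpha_i>0$ the elements $A_i:=[X,e_i]/\alpha_i\in\fk$ are orthonormal, so the left-hand side of \eqref{eq:26} is
\[
 \sum_{\alpha_i>0}\frac{\alpha_i^2}{4(\rho-\alpha_i)}|A_iw|^2\leq\frac{4\kappa}{\rho-2}|w|^2 .
\]
For $\Sp(n,1)$ the last factor is $16(n+2)/(2n-1)\leq 64/3$. In the other cases it is $8(n+2)/(n-1)$, which is at most $20$ when $n\geq3$.

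There remain $\SU(2,2)$ and $\mathrm{G}_{2(2)}$, where $\rho=3$, $\kappa=8$, and exactly one index $*$ has $\alpha_*=2$. Since $e_*+A_*$ is a highest root vector, $X,e_*,A_*$ span a copy of $\mathfrak{sl}(2,\R)$, with $[A_*,X]=-2e_*$ and $[A_*,e_*]=2X$. Hence $A_*$ is conjugate to $\mathrm{i}X$ in $\fg\otimes\mathbb C$. Its eigenvalues on $\fp\otimes\mathbb C$ therefore lie in $\{0,\pm\mathrm{i},\pm2\mathrm{i}\}$, and $\pm2\mathrm{i}$ are simple. So $|A_*w|\leq(2+1+1+1)|w|$, and the left-hand side of \eqref{eq:26} equals
\[
 \frac18\sum_{\alpha_i>0}|A_iw|^2+\frac78|A_*w|^2\leq\frac{32+7\cdot25}{8}|w|^2\leq26|w|^2.\qedhere
\]
\end{proof}

Write $\Lm^4T^*\tM=V_0\oplus V_1$, where $V_0$ is spanned by the parallel forms and $V_1=V_0^\perp$. The projection $\pi_1$ onto $V_1$ is parallel, and the curvature annihilates $V_0$. The bundle $V_1$ has no non-zero parallel section over any ball, because the local holonomy algebra is $\fk$. Let $p_t(x,y)$ be the scalar heat kernel.

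\begin{lemma}\label{lem:linear}
There are constants $C$ and $q\in(0,1)$ such that sections $z$ of $V_1$ satisfy
\begin{equation}\label{eq:linear}
 \int_{B_1(x)}|z|^2\leq C\int_{B_1(x)}|\nabla z|^2,\qquad |e^{t\Delta}z|^2(x)\leq Cq^t\int p_t(x,y)|z(y)|^2\,dy .
\end{equation}
Consequently, for every positive function $\zeta$ such that $\log\zeta$ is $a$-Lipschitz,
\begin{equation}\label{eq:poincare}
 \int\zeta|z|^2\leq C\int\zeta|\nabla z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from Rellich's theorem and the absence of local parallel sections; the constant is uniform by homogeneity. Multiplying it by $\zeta(x)$ and integrating in $x$ gives \eqref{eq:poincare}.

Solutions of the heat equation satisfy $(\partial_t-\Delta)|z|^2=-2|\nabla z|^2$, so the norm $q$ of $e^{\Delta}$ on $L^\infty(V_1)$ is at most $1$. If $q=1$, homogeneity and interior estimates produce a solution on $\tM\times(0,1]$ with $|z|\leq 1=|z(o,1)|$. The strong maximum principle gives $|z|\equiv1$, hence $\nabla z=0$, which is impossible. Thus $q<1$, and the heat kernel $H_t$ of $V_1$ satisfies $\int|H_t(x,y)|\,dy\leq Cq^t$. Kato's inequality $|H_t|\leq p_t$ and the Cauchy--Schwarz inequality finish the proof.
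\end{proof}

\section{Weak quaternion-K\"ahler harmonic flow: basic properties}\label{sec:weak}

In this section $g$ is controlled at scale $1$, and constants depend only on $m$ unless we say otherwise. A $W^{1,2}_{\rm loc}$ section $\Om_0$ of $N$ is called \emph{admissible} if $\sup_xE(\Om_0;B_1(x))<\infty$. The scheme is that of \cite{Str88,CS89}. We give the proofs because of the additional curvature terms, and because we need constants which are uniform on non-compact manifolds.

\subsection{The penalised flow}

Choose $\delta_0>0$ small and a smooth function $F$ on $\Lm^4\R^m$ which is a non-decreasing function of $\dist(\cdot,\cO)$, equal to $\frac12\dist^2$ where $\dist\leq\delta_0$ and constant where $\dist\geq2\delta_0$. Being $\SO(m)$-invariant, $F$ is defined on $\Lm^4T^*M$, and $X(F(u))=\ip{F'(u)}{\nabla_Xu}$ for every $4$-form $u$. For $k>0$ and admissible $\Om_0$, consider
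\begin{equation}\label{eq:pen}
 \partial_tu=\Delta u-kF'(u),\qquad u(0)=\Om_0,
\end{equation}
with energy density $\en:=\frac12|\nabla u|^2+kF(u)$.

As $F'$ is smooth and compactly supported in each fibre, Duhamel's formula gives a unique solution which is bounded on finite time intervals. It is continuous in $W^{1,2}_{\rm loc}$ up to $t=0$, its energies on unit balls are bounded on finite time intervals, and it is smooth with bounded derivatives on $M\times[t_1,t_2]$ for $t_1>0$. The maximum principle gives $|u|\leq C$, independently of $k$.

Since $\partial_t\en=\nabla_i\ip{\nabla_iu}{\partial_tu}-|\partial_tu|^2$, Young's inequality gives
\begin{equation}\label{eq:locen}
 \frac{d}{dt}\int\psi\en+\frac12\int\psi|\partial_tu|^2\leq\int\Big(\partial_t\psi+\frac{|\nabla\psi|^2}{\psi}\Big)\en
\end{equation}
whenever $\log\psi$ is Lipschitz and $\psi=O(e^{-a\,d(x,\cdot)})$. In particular, for $s,t\geq0$,
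\begin{equation}\label{eq:growth}
 \int e^{-a\,d(x,\cdot)}\en(t+s)+\frac12\int_t^{t+s}\!\!\int e^{-a\,d(x,\cdot)}|\partial_tu|^2\leq e^{a^2s}\int e^{-a\,d(x,\cdot)}\en(t).
\end{equation}
Suppose $E(\Om_0)<\infty$. Taking $\psi=\min(1,e^{R-a\,d(x,\cdot)})$ and letting $R\to\infty$ shows first that $\int\en(t)$ is locally bounded in $t$, and then that $\int\en(t)\leq E(\Om_0)$.

For any smooth $4$-form $u$, the stress-energy tensor $S_{ij}=\en\,g_{ij}-\ip{\nabla_iu}{\nabla_ju}$ has divergence
\[
 \nabla_iS_{ij}=-\ip{\Delta u-kF'(u)}{\nabla_ju}+\ip{\Rc(e_j,e_i)u}{\nabla_iu}.
\]
Hence every compactly supported Lipschitz vector field $Y$ satisfies
\begin{equation}\label{eq:stress}
 \int \Big(S_{ij}\nabla_iY_j+\ip{\Rc(Y,e_i)u}{\nabla_iu}\Big)=\int\ip{\Delta u-kF'(u)}{\nabla_Yu}.
\end{equation}

\begin{lemma}\label{lem:bochner}
Solutions of \eqref{eq:pen} satisfy $(\partial_t-\Delta)\en+|\nabla^2u|^2+\frac12k^2|F'(u)|^2\leq C(1+\en^2)$.
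\end{lemma}

\begin{proof}
Commuting $\nabla$ with $\Delta$ gives
\[
 (\partial_t-\Delta)\en+|\nabla^2u|^2+k^2|F'|^2=-2kF''(\nabla_iu,\nabla_iu)+\Rm*\nabla u*\nabla u+\nabla\Rm*u*\nabla u .
\]
The curvature terms are at most $C(1+\en)$. Where $\dist(u,\cO)\leq\delta_0$ we have $F''\geq-C\dist(u,\cO)=-C|F'|$, so the first term on the right is at most $\frac12k^2|F'|^2+C\en^2$. Elsewhere $k\leq2\delta_0^{-2}\en$, and that term is at most $C\en^2$.
\end{proof}

\subsection{Almost-monotonicity and \texorpdfstring{$\ve$}{epsilon}-regularity}

Given a centre $(x,s)$, put $\tau=s-t$, $d=d(x,\cdot)$ and $\cG=(4\pi\tau)^{-m/2}e^{-d^2/4\tau}$. Let $\varphi$ be a fixed cut-off function of $d$, equal to $1$ on $B_{1/2}(x)$ and supported in $B_1(x)$. Set
\[
 \Phi=\cG\varphi^2,\qquad \Theta_{(x,s)}(t)=\tau\int\en(t)\,\Phi .
\]

\begin{lemma}\label{lem:mono}
Let $0\leq t_1\leq t_2<s\leq t_1+1$, and suppose that $\int_{B_1(x)}\en(t)\leq\mathcal E$ for $t\in[t_1,t_2]$. Then
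\[
 \Theta_{(x,s)}(t_2)\leq C\,\Theta_{(x,s)}(t_1)+C(1+\mathcal E)(s-t_1).
\]
\end{lemma}

\begin{proof}
We have $\frac d{dt}\int\en\Phi=\int\big(\en\,\partial_t\Phi-\Phi|\partial_tu|^2-\ip{\partial_tu}{\nabla_{\nabla\Phi}u}\big)$. Using \eqref{eq:stress} with $Y=\nabla\Phi$ to complete the square, this becomes
\[
 \int\Big(-\Phi\,|\partial_tu+\nabla_{\nabla\log\Phi}u|^2+\en\,(\partial_t+\Delta)\Phi-\Phi\,(\nabla^2\log\Phi)_{ij}\ip{\nabla_iu}{\nabla_ju}+\ip{\Rc(\nabla\Phi,e_i)u}{\nabla_iu}\Big).
\]
Terms containing derivatives of $\varphi$ are supported in $\{d\geq\frac12\}$, where $\cG$ and $\nabla\cG$ are bounded, so they contribute at most $C(1+\mathcal E)$. Hessian comparison gives $\nabla^2\log\cG=-(g+O(d^2))/2\tau$ and $|(\partial_t+\Delta)\cG|\leq Cd^2\cG/\tau$. Therefore
\[
 \Theta'\leq\int\Big(\frac12|\nabla u|^2-\en\Big)\Phi+C\int\big(d^2\en+d\sqrt{\en}\big)\Phi+C(1+\mathcal E)\leq C\int d^2\en\,\Phi+C(1+\mathcal E).
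\]
As $\cG\leq C$ on $\{d^2\geq\sqrt\tau\}$, we obtain $\Theta'\leq C\tau^{-1/2}\Theta+C(1+\mathcal E)$. Now apply Gr\"onwall's inequality.
\end{proof}

\begin{proposition}[$\ve$-regularity]\label{prop:epsreg}
There is $\ve_0>0$ with the following property. Let $0<r\leq\frac14$, $t_1=t_0-r^2\geq0$ and $d=d(x_0,\cdot)$. If
\begin{equation}\label{eq:epsreg}
 r^2\Big(1+\int e^{-ad}\en(t_1)\Big)+r^{2-m}\int_{\overline B_2(x_0)}e^{-d^2/16r^2}\en(t_1)<\ve_0,
\end{equation}
then $\en\leq16r^{-2}$ on $B_{r/2}(x_0)\times[t_0-r^2/4,\,t_0+r^2/4]$.
\end{proposition}

\begin{proof}
Let $x\in\overline B_r(x_0)$ and $s\in[t_0-r^2/2,t_0+r^2]$. At time $t_1$, the Gaussian centred at $(x,s)$ is at most $Cr^{-m}e^{-d^2/16r^2}$. By \eqref{eq:growth} and Lemma \ref{lem:mono},
\begin{equation}\label{eq:thetasmall}
 \Theta_{(x,s)}(t)\leq C\ve_0\qquad\text{for } t_1\leq t<s .
\end{equation}
On $\overline B_r(x_0)\times[t_0-r^2/2,t_0+r^2/2]$ define $\sigma(x,s)=\min\{r-d(x_0,x),(s-t_0+r^2/2)^{1/2}\}$. It suffices to show that $\sigma^2\en\leq4$. Otherwise, let $(x,s)$ maximise $\sigma^2\en$ and put $\ell=\en(x,s)^{-1/2}<\sigma(x,s)/2$. On $P=B_\ell(x)\times[s-\ell^2,s]$ we have $\en\leq4\ell^{-2}$, so $(\partial_t-\Delta)(1+\en)\leq C\ell^{-2}(1+\en)$ by Lemma \ref{lem:bochner}. Moser's mean value inequality and \eqref{eq:thetasmall}, centred at $(x,s+\ell^2)$, give
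\[
 1=\ell^2\en(x,s)\leq C\ell^{-m}\iint_P(1+\en)\leq C(\ell^2+\ve_0)\leq C\ve_0 .
\]
This is impossible for small $\ve_0$.
\end{proof}

\subsection{Global existence and the singular set}

\begin{definition}\label{def:weak}
Let $u_j$ solve \eqref{eq:pen} with $k=k_j\to\infty$, and let $\en_j$ be its energy density. Suppose that $u_j(t)\to\Om(t)$ in $L^2_{\rm loc}(M)$, locally uniformly in $t\geq0$, and that $\en_j(t)\,d\mathrm{vol}$ converges to a Radon measure $\mu_t$ for every $t\geq0$. Then $\Om$ is a \emph{weak flow} starting at $\Om_0$. A point of $M\times(0,\infty)$ is \emph{regular} if the $\en_j$ are uniformly bounded near it. The other points form the closed \emph{singular set} $\Sigma$, with time slices $\Sigma_t$.
\end{definition}

Note that $\mu_t\geq\frac12|\nabla\Om(t)|^2d\mathrm{vol}$, with equality at $t=0$, and that $\mu_t(M)\leq E(\Om_0)$. By \eqref{eq:growth} the energies of $u_j(t)$ on unit balls are uniformly bounded, so $\int\psi\en_j(t)\to\int\psi\,d\mu_t$ for every continuous $\psi=O(e^{-a\,d(x,\cdot)})$. Hence \eqref{eq:growth} holds with $\mu$ and $\partial_t\Om$ in place of $\en$ and $\partial_tu$. Likewise, if \eqref{eq:epsreg} holds for $\mu_{t_1}$, then the interior of the cylinder in Proposition \ref{prop:epsreg} is regular, and $|\nabla\Om|^2\leq32r^{-2}$ there.

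\begin{theorem}\label{thm:weak}
Every admissible $\Om_0$ is the initial value of a weak flow. Every weak flow has the following properties.
\begin{enumerate}[(i)]
\item It takes values in $N$ and solves \eqref{eq:flow} in distributions on $M\times(0,\infty)$.
\item Outside $\Sigma$ it is smooth, and $\mu_t=\frac12|\nabla\Om(t)|^2d\mathrm{vol}$ there.
\item For each $t>0$, the set $\Sigma_t$ has locally finite $\mathcal H^{m-2}$-measure, and $\mathcal H^{m-2}(\Sigma_t)\leq CE(\Om_0)$.
\item If $\Om'$ is a smooth solution of \eqref{eq:flow} on $M\times[0,t_1]$ with bounded derivatives and $\Om'(0)=\Om_0$, then $\Om=\Om'$ on $M\times[0,t_1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:growth} and the theorems of Rellich and Arzel\`a--Ascoli, a subsequence of the $u_j$ converges as in Definition \ref{def:weak}, and weakly in $W^{1,2}_{\rm loc}(M\times[0,\infty))$. For $\phi\in C^\infty_c(M)$, the computation behind \eqref{eq:locen} shows that $\int\phi^2\en_j(t)-C't$ is non-increasing on any bounded time interval, for some $C'$ independent of $j$. Helly's theorem, applied to a countable dense family of $\phi$, gives convergence of the measures for every $t$ along a further subsequence.

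(i) Since $k_jF(u_j(t))$ is bounded in $L^1_{\rm loc}$, we have $F(\Om(t))=0$. We pass to the limit by symmetry, as Chen did for spheres \cite{Che89}. Let $A$ be a time-dependent section of $\mathfrak{so}(TM)$, smooth and compactly supported in $M\times(0,\infty)$. Then $\ip{F'(u)}{A\diamond u}=0=\ip{\nabla_iu}{A\diamond\nabla_iu}$. Testing \eqref{eq:pen} with $A\diamond u_j$ and letting $j\to\infty$ gives
\[
 \iint\Big(\ip{\partial_t\Om}{A\diamond\Om}+\ip{\nabla_i\Om}{(\nabla_iA)\diamond\Om}\Big)=0 .
\]
By approximation this holds for bounded, compactly supported $A$ with $\nabla A\in L^2$. Given a test form $\beta$, take the section $A$ of $\fm$ with $A\diamond\Om=\Pi_\Om\beta$. We get $\iint\big(\ip{\partial_t\Om}{\beta}+\ip{\nabla\Om}{\nabla(\Pi_\Om\beta)}\big)=0$, which is \eqref{eq:flow}.

(ii) Near a regular point $\nabla\Om$ is bounded, so $\Om$ is smooth by parabolic regularity. Integrating Lemma \ref{lem:bochner} against a cut-off function bounds $\nabla^2u_j$ and $k_jF'(u_j)$ in $L^2$ near that point. By interpolation, $\nabla u_j\to\nabla\Om$ in $L^2$ there. Also $k_jF(u_j)=|k_jF'(u_j)|^2/2k_j$ for large $j$, which tends to $0$ in $L^1$. This proves the formula for $\mu_t$ at almost every time. It extends to every time, because a monotone function which agrees almost everywhere with a continuous one agrees with it at all interior points.

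(iii) This is Cheng's estimate \cite{Che91} in our setting. For all small $r$, uniformly in $x_0\in\Sigma_t$, the failure of \eqref{eq:epsreg} gives
\[
 \int_{\overline B_2(x_0)}e^{-d(x_0,\cdot)^2/16r^2}\,d\mu_{t-r^2}\geq\tfrac12\ve_0r^{m-2}.
\]
If $x_0$ runs through an $r$-separated set, the sum of these truncated Gaussians is at most $C$, by volume comparison. So $\Sigma_t\cap B_R(x)$ is covered by at most $Cr^{2-m}\mu_{t-r^2}(B_{R+3}(x))$ balls of radius $r$. Let $r\to0$.

(iv) We use a relative energy argument, in the spirit of \cite{Str99}; constants may now depend on $\Om'$. Put $\psi=e^{-a\,d(x,\cdot)-2a^2t}$ and consider the quadratic form
\[
 \cB(u)=\Big[\frac12\int\psi|\nabla u|^2\Big]_0^t+\int_0^t\!\!\int\Big(\psi|\partial_tu|^2+\ip{\nabla_{\nabla\psi}u}{\partial_tu}+a^2\psi|\nabla u|^2\Big).
\]
The last integrand is at least $\frac12\psi|\partial_tu|^2$. Integration by parts gives $\cB(u)=\int_0^t\!\int\psi\ip{\partial_tu-\Delta u}{\partial_tu}$ for smooth $u$. Hence $\cB(\Om')=0$, and $\cB(u_j)=-\int_0^t\!\int\psi\,\partial_t(k_jF(u_j))\leq0$ because $F(\Om_0)=0$. By lower semicontinuity, $\cB(\Om)\leq0$.

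The polarised integration by parts holds for the pair $\Om,\Om'$, by (i) and the smoothness of $\Om'$. So $z=\Om-\Om'$ satisfies
\[
 \cB(z)\leq-\int_0^t\!\!\int\psi\Big(\ip{\cN(\Om)}{\partial_t\Om'}+\ip{\cN(\Om')}{\partial_t\Om}\Big).
\]
Let $J=\Pi_\Om-\Pi_{\Om'}$, so that $|J|\leq C|z|$. As $\cN$ is normal and the time derivatives are tangent, the bracket equals
\[
 \ip{\cN(\Om')}{J\partial_tz}+\ip{\cN(\Om')-\cN(\Om)}{J\partial_t\Om'} .
\]
Since $z$ is bounded, its absolute value is at most $\frac14|\partial_tz|^2+C(|z|^2+|\nabla z|^2)$. Adding the inequality $\int\psi|z|^2(t)\leq\int_0^t\!\int\psi(\frac14|\partial_tz|^2+4|z|^2)$, we find
\[
 \int\psi\big(|z|^2+|\nabla z|^2\big)(t)\leq C\int_0^t\!\!\int\psi\big(|z|^2+|\nabla z|^2\big),
\]
and so $z=0$.
\end{proof}

\section{Weak quaternion-K\"ahler harmonic flow: long-time behaviour}\label{sec:long}

\subsection{Small energy on closed manifolds}

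\begin{theorem}\label{thm:small}
There are constants $\ve_1,C>0$, depending only on $m$, with the following property. Let $(M,g)$ be closed and controlled at scale $r_0$, and let $\Om_0$ be a $W^{1,2}$ QK structure with $E(\Om_0)\leq\ve_1r_0^{m-2}$. Then every weak flow starting at $\Om_0$ is smooth for
\[
 t>C\,E(\Om_0)^{2/(m-2)},
\]
and converges smoothly to a harmonic QK structure as $t\to\infty$. Moreover, there is $\ve(g)>0$ such that, if $E(\Om_0)<\ve(g)$, then the limit is torsion-free and the convergence is exponential.
\end{theorem}

\begin{proof}
Rescale so that $r_0=1$, and write $E_0=E(\Om_0)$. Fix $r_1\leq\frac14$ with $4r_1^2<\ve_0$, and take $\ve_1<\min\{1,\frac12\ve_0r_1^{m-2}\}$. If $t_0>(2E_0/\ve_0)^{2/(m-2)}$, then \eqref{eq:epsreg} holds at every $x_0$ with $r=\min\{\sqrt{t_0},r_1\}$, because $\mu_t(M)\leq E_0$. So the flow is smooth at such times. For $t\geq1$ we have $|\nabla\Om|\leq C$, and parabolic estimates bound all derivatives of $\Om$ in terms of $g$.

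As $\int_1^\infty\|\partial_t\Om\|_{L^2}^2\,dt\leq E_0$, some sequence $\Om(t_i)$ with $t_i\to\infty$ converges smoothly to a harmonic structure $\Om_\infty$. Nearby structures are $\exp(A)\cdot\Om_\infty$ with $A\in\Gamma(\fm)$, and their energy density is analytic in $(A,\nabla A)$ and uniformly convex in $\nabla A$. So the \L ojasiewicz--Simon inequality \cite[Theorem 3]{Sim83} applies: for some $\vartheta\in(0,\frac12]$,
\[
 |E(\Om)-E(\Om_\infty)|^{1-\vartheta}\leq C\|\Pi_\Om\Delta\Om\|_{L^2}
\]
in a $C^{2,\alpha}$-neighbourhood of $\Om_\infty$. While the flow stays there, $\|\partial_t\Om\|_{L^2}\leq-C\frac d{dt}(E(\Om)-E(\Om_\infty))^\vartheta$. Its $L^2$-length after time $t_i$ therefore tends to $0$ as $i\to\infty$. By interpolation with the uniform bounds, for large $i$ the flow never leaves this neighbourhood after time $t_i$, and it converges smoothly to $\Om_\infty$.

Let $\lambda$ be the first positive eigenvalue of $-\Delta$ on $4$-forms. For $t\geq1$,
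\[
 \lambda\|\nabla\Om\|_{L^2}^2\leq\|\Delta\Om\|_{L^2}^2\leq\|\partial_t\Om\|_{L^2}^2+C\|\nabla\Om\|_{L^\infty}^2\|\nabla\Om\|_{L^2}^2 .
\]
By interpolation, $C\|\nabla\Om\|_{L^\infty}^2\leq\lambda/2$ for all $t\geq1$ once $E_0<\ve(g)$. Then $\frac d{dt}E\leq-\lambda E$. Interpolating again, all derivatives of $\Om$ decay exponentially.
\end{proof}

\begin{remark}
If $\Om_0$ is smooth and $|\nabla\Om_0|<K$, then for $E(\Om_0)<\ve(K,g)$ the regularisation time falls inside the interval \eqref{eq:shorttime}. By Theorem \ref{thm:weak}(iv) the flow is then classical for all time. For $m=8$ this is the theorem of \cite{FS23}.
\end{remark}

\subsection{A global gradient inequality}

For the rest of this section we work on a Wolf space $\tM$ of non-compact type, scaled so that $|\Rm|=1$. Constants depend only on $\tM$, unless a subscript says otherwise.

\begin{proposition}\label{prop:pohozaev}
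There is a unit vector field $X$ on $\tM$ with the following property. For every smooth $4$-form $u$, every $k\geq0$ and every compactly supported Lipschitz function $\psi\geq0$,
\[
 \int\psi\en\leq C\int\psi\,\big|\ip{\Delta u-kF'(u)}{\nabla_Xu}\big|+C\int|\nabla\psi|\big(\en+|\pi_1u|^2\big).
\]
\end{proposition}

\begin{proof}
A homothety only changes $k$ and the constants, so we use the scaling and notation of Lemma \ref{lem:busemann}, with $e_1=X$ and $\alpha_1=0$. Put $w=\pi_1u$, so that $\Rc(X,e_i)u=\Rc(X,e_i)w$. Identity \eqref{eq:stress} with $Y=\psi X$ reads
\begin{equation}\label{eq:poh}
 \int\psi I=\int\psi\ip{\Delta u-kF'(u)}{\nabla_Xu}-\int S(\nabla\psi,X),
\end{equation}
where
\[
 I=2\rho\,kF(u)+\sum_i(\rho-\alpha_i)|\nabla_iu|^2+\sum_{i\geq2}\ip{\Rc(X,e_i)w}{\nabla_iu}.
\]
Let $\theta=\sqrt{26/27}$, so that $26/\theta\leq\theta\rho^3$. By Young's inequality and \eqref{eq:26},
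\[
 \sum_{i\geq2}\Big(\theta(\rho-\alpha_i)|\nabla_iu|^2+\ip{\Rc(X,e_i)w}{\nabla_iu}\Big)\geq-\frac{26}\theta|w|^2\geq-\theta\rho^3|w|^2 .
\]
The direction $e_1=X$ has not been used yet. Since $\Div X=2\rho$,
\[
 |\nabla_Xu|^2\geq|\nabla_Xw|^2=|\nabla_Xw+\rho w|^2+\rho^2|w|^2-\rho\Div(|w|^2X).
\]
Multiply this by $\theta\rho$ and add it to the previous inequality. As $\rho-\alpha_i\geq1$, we obtain
\[
 I\geq2(1-\theta)\,\en-\theta\rho^2\Div(|w|^2X).
\]
Insert this in \eqref{eq:poh}, integrate the divergence by parts, and use $|S|\leq C\en$.
\end{proof}

\begin{corollary}\label{cor:gradient}
Every smooth QK structure of finite energy on $\tM$ satisfies $\|T\|_{L^2}\leq C\|\Div T\|_{L^2}$. In particular, it is torsion-free if it is harmonic.
\end{corollary}

\begin{proof}
Take $u=\Om$ and $k=0$. Then $\ip{\Delta\Om}{\nabla_X\Om}=\ip{(\Div T)\diamond\Om}{\nabla_X\Om}$, and $\pi_1\Om\in L^2$ by \eqref{eq:poincare}. Let $\psi\nearrow1$ with $\sup|\nabla\psi|\to0$.
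\end{proof}

Along the flow this inequality makes the energy decay exponentially. To localise the decay, we use a weight whose transition region moves inwards at constant speed.

\begin{proposition}\label{prop:front}
There are $c_1,v>0$ such that, for every weak flow on $\tM$, every non-empty bounded open set $U$ and all $t,L\geq0$,
\[
 \mu_{t+L}(U)\leq2e^{-c_1L}\int\chi\,d\mu_t,\qquad\text{where}\quad\chi=\min\big\{1,e^{a(vL-d(U,\cdot))}\big\}.
\]
\end{proposition}

\begin{proof}
For $s\in[t,t+L]$ put
\[
 \psi=\Big(1+e^{a(d(U,\cdot)-v(t+L-s))}\Big)^{-1},\qquad\zeta=\psi(1-\psi).
\]
Then $\partial_s\psi=-av\zeta$ and $|\nabla\psi|\leq a\zeta$, and $\log\zeta$ is $a$-Lipschitz in space. Since $\psi$ decays exponentially, Proposition \ref{prop:pohozaev} applies to it and to $u_j(s)$, for $s>0$, by a cut-off argument. With Young's inequality and \eqref{eq:poincare}, it gives
\[
 c_1\int\psi\en_j\leq\frac12\int\psi|\partial_su_j|^2+C\int\zeta\en_j ,
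\]
where $c_1$ and $C$ do not depend on $v$. By \eqref{eq:locen},
\[
 \frac d{ds}\int\psi\en_j\leq-c_1\int\psi\en_j+(C+a^2-av)\int\zeta\en_j .
\]
Choose $v$ so that the last term vanishes, integrate in $s$, and let $j\to\infty$. It remains to note that $\psi(t+L)=\frac12$ on $U$ and that $\psi(t)\leq\chi$.
\end{proof}

\subsection{Decay where the local energy is small}

Proposition \ref{prop:front} does not control a small but non-decaying energy density, since $\int\chi$ grows exponentially with $L$. In that regime we linearise instead. Define
\[
 h_t(x)=\mu_t(B_1(x)),\qquad Wf(x)=\int e^{-a\,d(x,y)}f(y)\,dy,\qquad\beta=W1 .
\]
By Fubini's theorem, $Wh_t(x)$ is comparable to $\int e^{-a\,d(x,\cdot)}d\mu_t$. Hence, by \eqref{eq:growth},
\begin{equation}\label{eq:W}
 h_t\leq C\,Wh_t,\qquad Wh_{t+s}\leq Ce^{a^2s}\,Wh_t .
\end{equation}

\begin{lemma}\label{lem:smooth}
There is $\ve_2>0$ such that, if $Wh_t(x)\leq\ve_2$, then $B_2(x)\times\{t+1\}$ consists of regular points, and $|\nabla^l\Om|^2\leq C_l\,Wh_t(x)$ there for every $l\geq1$.
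\end{lemma}

\begin{proof}
By \eqref{eq:W}, Proposition \ref{prop:epsreg} applies with a fixed radius at all points of $B_3(x)\times[t+\frac12,t+1]$. So these points are regular, with uniform bounds on all derivatives of $\Om$. Since $\nabla\Rm=0$, differentiating \eqref{eq:flow} gives a homogeneous linear parabolic system for $\nabla\Om$, with uniformly smooth coefficients. The squared $L^2$-norm of $\nabla\Om$ on this cylinder is at most $C\,Wh_t(x)$, and interior estimates conclude.
\end{proof}

\begin{proposition}\label{prop:lin}
There is $L_0$ such that, for each $L\geq L_0$, there is $\ve_L>0$ with the following property. Let $\cK$ be the integral operator with symmetric kernel $\frac18p_{L+1}(x,y)+\frac1{8\beta}e^{-a\,d(x,y)}$, so that $\cK1=\frac14$. For every weak flow on $\tM$ and all $x\in\tM$, $t\geq0$,
\[
 Wh_t(x)\leq\ve_L\quad\Longrightarrow\quad h_{t+L}(x)\leq\cK h_t(x).
\]
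\end{proposition}

\begin{proof}
Suppose that this fails for some $L\geq2$. After isometries and time shifts, we get flows $\Om_i$, with local energies $h^i$, such that
\begin{equation}\label{eq:contra}
 \lambda_i^2:=Wh^i_0(o)\to0,\qquad h^i_L(o)>\frac18\int p_{L+1}(o,y)h_0^i(y)\,dy+\frac{\lambda_i^2}{8\beta}.
\end{equation}
Here $\lambda_i>0$, by \eqref{eq:W}. Put $z_i=\pi_1\Om_i/\lambda_i$, and let $\mathcal L$ be the $L^2$-space with weight $e^{-a\,d(o,\cdot)}$. By \eqref{eq:growth} and \eqref{eq:poincare}, $z_i$ and $\nabla z_i$ are bounded in $L^\infty([0,L];\mathcal L)$, and $\partial_tz_i$ is bounded in $L^2([0,L];\mathcal L)$. Moreover,
\[
 |(\partial_t-\Delta)z_i|\leq C|\nabla\Om_i|^2/\lambda_i\to0\quad\text{in }L^1_{\rm loc}.
\]
So a subsequence converges in $C([0,L];L^2_{\rm loc})$ to a solution $z$ of the heat equation. The weighted energy estimate gives uniqueness in this class, whence $z(t)=e^{t\Delta}z(0)$.

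Apply Lemma \ref{lem:smooth} at time $L-1$. Along a subsequence, and smoothly on $B_2(o)$, the forms $\Om_i(L)$ converge to a parallel structure $\overline\Om$, and $\nabla\Om_i(L)/\lambda_i$ converges to a $1$-form $\xi$ with values in $\fm\diamond\overline\Om$. This is a parallel subbundle, and by \eqref{eq:noparallel} it is orthogonal to $V_0$. Thus $\xi=\pi_1\xi=\nabla z(L)$, and Theorem \ref{thm:weak}(ii) gives
\[
 \lim_{i\to\infty}\lambda_i^{-2}h^i_L(o)=\frac12\int_{B_1(o)}|\nabla z(L)|^2\leq C\sup_{B_2(o)\times[L-1,L]}|z|^2 .
\]
For $x\in B_2(o)$, $t\in[L-1,L]$ and $d(y,y')\leq1$, the parabolic Harnack inequality \cite{LY86} gives $p_t(x,y')\leq Cp_{L+1}(o,y)$, with $C$ independent of $L$. By both parts of \eqref{eq:linear} and Fatou's lemma, the supremum above is at most
\[
 Cq^L\int p_{L+1}(o,y)\int_{B_1(y)}|z(0)|^2\,dy\leq Cq^L\liminf_{i\to\infty}\lambda_i^{-2}\int p_{L+1}(o,y)h_0^i(y)\,dy .
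\]
None of the constants $C$ in the last two displays depends on $L$. Since $q<1$, this contradicts \eqref{eq:contra} when $L$ is large.
\end{proof}

\subsection{Convergence for large energy}

\begin{theorem}\label{thm:main}
Let $\tM$ be a Wolf space of non-compact type and of dimension $4n\geq8$, scaled so that $|\Rm|=1$. There are constants $\ve,\delta,c>0$, depending only on $\tM$, with the following property. Let $\Om_0$ be a $W^{1,2}_{\rm loc}$ QK structure on $M$, and assume one of the following:
\begin{enumerate}[(i)]
\item $M=\tM$ and $\displaystyle\limsup_{x\to\infty}E(\Om_0;B_1(x))<\ve$. This holds whenever $E(\Om_0)<\infty$.
\item $M$ is a complete oriented manifold with universal cover $\tM$, and $\displaystyle\sup_xE(\Om_0;B_R(x))\leq\ve e^{\delta R}$ for some real number $R$ with $1\leq R\leq\inj(M)$.
\end{enumerate}
Then every weak flow starting at $\Om_0$ is smooth after a finite time, and there is a torsion-free QK structure $\Om_\infty$ such that, for every $l\geq0$,
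\[
 \sup_M|\nabla^l(\Om(t)-\Om_\infty)|=O(e^{-ct})\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{proof}
In both cases $\Om_0$ is admissible. Solutions of \eqref{eq:pen} lift to $\tM$, hence so do weak flows, and we work there.

Let $Z$ be a non-empty bounded open set, and let $U$ be its $1$-neighbourhood. Then $\int_Zh_{t+L}\leq C\mu_{t+L}(U)$. The function $\chi$ of Proposition \ref{prop:front} satisfies $\int\chi\,d\mu_t\leq C\int\chi h_t$, as $\log\chi$ is $a$-Lipschitz. We can therefore fix $L\geq L_0$ so large that, for all such $Z$ and all $t$,
\begin{equation}\label{eq:Z}
 \int_Zh_{t+L}\leq\frac18\int\chi\,h_t,\qquad\text{with}\quad\chi\leq\min\big\{1,C_Le^{-a\,d(Z,\cdot)}\big\}.
\end{equation}

\emph{Step 1: it suffices to find a time at which $\sup h_t\leq\ve_L/\beta$.} At such a time Proposition \ref{prop:lin} applies at every point, and gives $\sup h_{t+L}\leq\frac14\sup h_t$. By iteration and \eqref{eq:W}, $\sup Wh_t$ decays exponentially, at a rate depending only on $L$. By Lemma \ref{lem:smooth} the flow is eventually smooth, and $\sup|\nabla^l\Om|=O(e^{-ct})$ for each $l\geq1$. By \eqref{eq:flow} the same holds for $\partial_t\Om$ and its covariant derivatives. Integration in time gives the conclusion.

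\emph{Step 2: case (ii).} For $l\geq1$, the ball $B_{R+l}(x)$ is covered by $Ce^{(m-1)l}$ balls of radius $R$, centred at a maximal $1$-separated subset of $\overline B_{l+1}(x)$. As $R\leq\inj(M)$, each of them has $\mu_0$-measure at most $\ve e^{\delta R}$. Proposition \ref{prop:front}, with $U=B_1(x)$ and time step $R/v$, gives
\[
 h_{R/v}(x)\leq Ce^{-c_1R/v}\sum_{l\geq1}e^{-al}\mu_0(B_{R+l}(x))\leq C\ve\,e^{(\delta-c_1/v)R}.
\]
Take $\delta=c_1/v$ and $\ve$ small, and apply Step 1.

\emph{Step 3: case (i).} Consider the energy in excess of the level $\ve$:
\[
 f_t=(h_t-\ve)_+,\qquad D(t)=\int f_t .
\]
By hypothesis $f_0$ is bounded and compactly supported, so $D(0)<\infty$. We claim that, if $\ve$ is small and $D(t)<\infty$, then
\begin{equation}\label{eq:halve}
 D(t+L)\leq\tfrac12D(t).
\end{equation}
Let $Z=\{Wh_t>\ve_L\}$. Outside $Z$, Proposition \ref{prop:lin} gives $h_{t+L}\leq\ve/4+\cK f_t$, and so
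\[
 \int_{\tM\setminus Z}f_{t+L}\leq\int\cK f_t=\tfrac14D(t).
\]
Suppose that $Z\neq\emptyset$, and take $\ve\leq\ve_L/2\beta$. Then $Wf_t>\ve_L/2$ on $Z$. Since $f_t\in L^1$, the function $Wf_t$ tends to $0$ at infinity, so $Z$ is bounded. The triangle inequality gives $Wf_t(y)\geq e^{-a\,d(x,y)}Wf_t(x)$, and therefore $e^{-a\,d(Z,\cdot)}\leq2Wf_t/\ve_L$. Consequently $\int\chi\leq C_L'D(t)$, with $C_L'=2\beta C_L/\ve_L$. If also $\ve C_L'\leq1$, then \eqref{eq:Z} yields
\[
 \int_Zf_{t+L}\leq\frac18\int\chi\,(f_t+\ve)\leq\frac18(1+\ve C_L')D(t)\leq\frac14D(t).
\]
This proves \eqref{eq:halve}. After finitely many steps $D(t)\leq\beta\ve$, and then \eqref{eq:W} gives
\[
 h_t\leq C\,Wh_t\leq C\big(\beta\ve+D(t)\big)\leq2C\beta\ve .
\]
For small $\ve$, Step 1 applies.
\end{proof}

\section{Explicit obstructions to convergence}\label{sec:examples}

In this section $m=8$.

\subsection{An integer preserved by the flow}

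\begin{proposition}\label{prop:obstruction}
Let $(M^8,g)$ have a torsion-free QK structure $\overline\Om$ and non-zero scalar curvature. Suppose that $M$ is closed, or that it is a Wolf space of non-compact type. Then there is an admissible $\Om_0$ such that no weak flow starting at $\Om_0$ subconverges in $L^2_{\rm loc}$ to a torsion-free structure. In the non-compact case $\Om_0$ can be chosen smooth, with $|T|$ constant.
\end{proposition}

\begin{proof}
We use triality, cf.\ \cite{Sal89}. As a $\mathrm{Spin}(8)$-module, $\Lm^{4+}\cong S^2_0\mathbb S$, where $\mathbb S\cong\R^8$ is a half-spin representation. Under $\Sp(2)\Sp(1)$ we have $\mathbb S=\mathbb S_3\oplus\mathbb S_5$, with $\mathbb S_3\cong\mathfrak{sp}(1)$ and $\mathbb S_5\cong\Lm^2_0E$. As $\mathrm{Spin}(8)\to\SO(\mathbb S)$ is onto, $\cO$ corresponds, up to a constant factor, to the set of endomorphisms $8P-3$, with $P$ an orthogonal projection of rank $3$. So QK structures on $M$ are fields $P$ of such projections on the associated bundle $\mathbb S$, and $\overline\Om$ is the parallel projection $\overline P$ onto $\mathbb S_3$.

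Let $\iota$ act on $\Lm^{4+}$ as conjugation by $1-2\overline P$, and trivially on $\Lm^{4-}$. It is a parallel isometry preserving $N$, so it preserves $F$ and maps solutions of \eqref{eq:pen} to solutions. Given unit sections $s$ of $\mathbb S_3$ and $s'$ of $\mathbb S_5$, define $\Om_0$ by
\[
 P_0=\overline P-s\otimes s+s'\otimes s' .
\]
If $M$ is closed, obtain $s$ and $s'$ by normalising smooth sections transverse to the zero section. These vanish in codimension at least $3$, so $\Om_0\in W^{1,2}$. In the non-compact case, take $s$ and $s'$ invariant under the simply transitive solvable subgroup of an Iwasawa decomposition.

Since $\iota\Om_0=\Om_0$, uniqueness for \eqref{eq:pen} shows that every weak flow $P(t)$ is fixed by $\iota$. That is, $P(t)$ commutes with $\overline P$. The function $\tr(P(t)\overline P)$ is then integer-valued and in $W^{1,2}_{\rm loc}(M)$, so it is constant on $M$. By continuity in $t$, it equals $2$. If a limit $P_\infty$ were parallel, $P_\infty\overline P$ would be a parallel projection of rank $2$ in $\mathbb S_3$. Its kernel in $\mathbb S_3$ would be a parallel line, contradicting \eqref{eq:noparallel}.
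\end{proof}

So Theorem \ref{thm:main} covers $T\in L^p$ for every $p\in[2,\infty)$, and its conclusion fails for $p=\infty$. For closed $M$, let $\ve_*(M)$ be the supremum of the numbers $\eta$ such that every weak flow with $E(\Om_0)<\eta$ is eventually smooth and converges smoothly to a torsion-free structure.

\begin{corollary}
Let $M_0$ be a closed $8$-manifold with a torsion-free QK structure, whose universal cover is $\tM$ as in Theorem \ref{thm:main}. Every finite cover $M$ of $M_0$ with $\inj(M)\geq1$ satisfies
\[
 \ve\,e^{\delta\inj(M)}\leq\ve_*(M)\leq C(M_0)\vol(M).
\]
\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{thm:main}(ii). For the upper bound, pull back the structure $\Om_0$ of Proposition \ref{prop:obstruction} from $M_0$; the same argument applies to it on $M$.
\end{proof}

Along a tower of covers with $\inj(M)\geq c\log\vol(M)$, the quantities $\log\ve_*(M)$ and $\inj(M)$ are therefore comparable once the volume is large. For such towers, exponential growth is the correct form of the threshold.

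\subsection{Examples on flat tori}

The first example shows that the exponent $2/(m-2)=1/3$ in Theorem \ref{thm:small} cannot be increased. It uses the blow-up mechanism of \cite{CD90,HL21,FLMS22}.

\begin{proposition}
On a flat torus $\mathbb T^8$ there are smooth QK structures, with arbitrarily small energy $E$, whose harmonic flow first becomes singular at a time comparable to $E^{1/3}$.
\end{proposition}

\begin{proof}
QK structures on $\mathbb T^8$ are maps to $\cO$, and the torsion-free ones are the constants. Since $\pi_8(\SO(8))\cong\Z_2^3$ and $\pi_8(\Sp(2)\times\Sp(1))\cong\Z_2$, we have $\pi_8(\cO)\neq0$. Represent a non-zero class by a smooth map $\R^8\to\cO$ which is constant outside the unit ball, and rescale it into a ball of radius $\lambda$ in $\mathbb T^8$. The resulting map is not null-homotopic. This follows from the Puppe sequence, because the attaching map of the top cell of a torus has null-homotopic suspension.

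The energy is a constant multiple of $\lambda^6$, and the gradient is $O(\lambda^{-1})$. By \eqref{eq:shorttime}, the flow is smooth up to time $c\lambda^2$. If, for small $\lambda$, it were smooth beyond the time $C\lambda^2$ given by Theorem \ref{thm:small}, it would provide a homotopy to a constant.
\end{proof}

The second example computes $\ve_*$ exactly. It also shows that the harmonic limit in Theorem \ref{thm:small} can have torsion. Let $\ell$ be the least length of a non-constant closed geodesic in $\cO$.

\begin{proposition}
Let $M_L=\mathbb T^7\times\R/L\Z$, where $\mathbb T^7$ is a fixed flat torus of unit volume. Then $\ve_*(M_L)=\ell^2/2L$ for all large $L$.
\end{proposition}

\begin{proof}
A shortest closed geodesic, parametrised by $\R/L\Z$, is a harmonic structure with non-zero torsion and energy $\ell^2/2L$. By Theorem \ref{thm:weak}(iv) its weak flow is stationary.

Conversely, let $E(\Om_0)<\ell^2/2L$. The metrics are controlled at a common scale, so for large $L$ Theorem \ref{thm:small} gives a harmonic limit $\Om_\infty$, and its proof gives derivative bounds independent of $L$. By interpolation, $\gamma:=\sup|\nabla\Om_\infty|$ tends to $0$ as $L\to\infty$. Let $z$ be the derivative of $\Om_\infty$ along a parallel vector field tangent to $\mathbb T^7$. Differentiating $\Delta\Om_\infty+\cN(\Om_\infty)=0$ and testing with $z$ gives
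\[
 \int|\nabla z|^2\leq C\int\big(\gamma|z||\nabla z|+\gamma^2|z|^2\big).
\]
As $z$ has mean zero on each copy of $\mathbb T^7$, we also have $\|z\|_{L^2}\leq C\|\nabla z\|_{L^2}$, with $C$ independent of $L$. Hence $z=0$ for large $L$. So $\Om_\infty$ is a closed geodesic of length less than $\ell$, and it is constant.
\end{proof}

\end{document}
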